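\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Dir}{\mathcal{D}}

\title{No-go theorems for ekpyrosis with fluxes, warping\\ and arbitrary internal geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how much ekpyrotic contraction type II supergravity allows when its fields are not truncated to a few moduli. Ekpyrosis requires $a^3|H|$ to grow exponentially with the number of e-folds. For warped time-dependent compactifications with arbitrary fluxes and internal metric, the ten-dimensional Einstein equations bound this quantity by a constant fixed by the initial data. Localized sources are allowed, with their neighbourhoods left out of the definition of $a$. Smeared orientifold planes add a term that is only linear in their number of e-folds of contraction, and its coefficient is optimal. We also show that in every two-derivative $\mathcal N=1$ supergravity in four dimensions, $a^3|H|$ can grow by at most the initial value of $1+m_{3/2}^2/H^2$. This bound is optimal as well.
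\end{abstract}

\section{Introduction}

The ekpyrotic scenario \cite{KOST} replaces inflation by a contracting phase with equation of state $w>1$. The threshold is set by anisotropy, whose energy density scales as $a^{-6}$ \cite{EWST}. Its share of the total energy is proportional to $P^{-2}$, where
\begin{equation}\label{P}
P=a^3|H|,\qquad \frac{d\ln P}{dN}=\epsilon-3=\frac32(w-1),\qquad N=\ln\frac{a_0}{a},
\end{equation}
and $\epsilon=-\dot H/H^2$. A phase with $w$ bounded away from $1$ from above therefore makes $P$ grow exponentially in $N$. Scalar fields can do this only with a steep negative potential, and one would like to know whether string theory supplies one.

Uzawa \cite{Uzawa} gave a negative answer in a two-field model; see also \cite{Meeus}. He kept the dilaton and the volume in the type II potential of \cite{HKTT} and set the fluxes to zero. He then found that the fast-roll parameter $\varepsilon_{\rm f}=V^2/|\nabla V|^2$ cannot fall below $6/31$ in type IIA or $1/6$ in type IIB. He noted that further moduli might evade the result.

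Later work has also used four-dimensional potentials. Lehners \cite{Lehners} observed that an exponential superpotential makes $V$ negative only when it is too shallow. Shiu, Tonioni and Tran \cite{STT} bounded $w$ from above near the crunch for canonical scalars whose potential is a sum of negative exponentials. For terms of both signs they obtained a lower bound only. The swampland arguments of \cite{BB,AHT} bound the slope from below, so they do not obstruct ekpyrosis. Ekpyrotic phases in $\mathcal N=1$ supergravity were proposed in \cite{KLO,DTV}.

A bound on $\varepsilon_{\rm f}$ cannot hold in general. Once fluxes are present the potential can cross zero, and there $\varepsilon_{\rm f}$ vanishes. In this note we bound $P$ itself along solutions. Our main result, Theorem \ref{ten}, is
\begin{equation}\label{intro}
P/P_0\le 1+\mu+\nu N_{\rm O}.
\end{equation}
Here $\mu$ and $\nu$ are explicit integrals of the initial data, and $N_{\rm O}$ counts the e-folds of contraction where smeared orientifold planes lie. Without such planes $\nu=0$. The theorem is derived in ten dimensions. It places no restriction on the fluxes or on the sign of the internal curvature, and all fields may depend on time and on the internal coordinates. Theorem \ref{four} is a four-dimensional counterpart. It covers the potential of \cite{Uzawa} with fluxes and D-branes restored, and every $\mathcal N=1$ potential.

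The method comes from positive energy theorems \cite{Witten,Nester}. We transport a spinor along a null hypersurface, as Ludvigsen and Vickers did \cite{LV}, and use an integral of the type introduced by Dougan and Mason \cite{DM}. The metric ansatz and the pointwise use of the null energy condition come from work on accelerating compactifications \cite{SW,RT}. That the ten-dimensional tadpole potential has a critical exponent is known from \cite{DKS}. To our knowledge the resulting bounds on contraction are new.

Section \ref{nogo} states and proves the theorems and examines their optimality. Section \ref{disc} discusses their scope. Appendix \ref{app} derives the spinor identity on which Theorem \ref{ten} rests.

\section{No-go theorems for ekpyrosis in the type II theory}\label{nogo}

In the ten-dimensional Einstein frame, the Einstein equations of either type II theory take the form
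\begin{equation}\label{einstein}
G_{MN}=\frac12\partial_M\phi\,\partial_N\phi-\frac14g_{MN}(\partial\phi)^2+T_{MN}+\sum_\alpha\tau_\alpha h^\alpha_{MN}.
\end{equation}
The tensor $T_{MN}$ collects the NS--NS and R--R field strengths, the Romans mass and any smeared branes of positive tension. We use only that it obeys the dominant energy condition: $T(X_1,X_2)\ge0$ for all future-directed causal vectors $X_1,X_2$. The dilaton term obeys the same condition.

The last term describes smeared O$p$-planes, $3\le p\le9$, which fill the four-dimensional spacetime. Each is specified by a time-independent decomposable $(9-p)$-form $\delta_\alpha$ on the internal manifold $Y$, with any profile. Then
\begin{equation}\label{tension}
\tau_\alpha=\e^{(p-3)\phi/4}|\delta_\alpha|\ge0,\qquad \tau=\sum_\alpha\tau_\alpha,
\end{equation}
and $h^\alpha$ is the orthogonal projector onto the worldvolume, which is the kernel of $\delta_\alpha$. The energy density $-\tau_\alpha$ is negative. We do not need the remaining field equations or any supersymmetry.

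We take $Y$ to be a spin manifold and consider
\begin{equation}\label{metric}
ds^2=\e^{2A(\eta,y)}\left(-d\eta^2+dx_1^2+dx_2^2+dx_3^2\right)+g_{ij}(\eta,y)\,dy^idy^j,\qquad \phi=\phi(\eta,y).
\end{equation}
This is the general warped ansatz of \cite{SW,RT} for a flat universe, with the scale factor absorbed into $A$. Near a given homogeneous slice, every metric with flat FLRW symmetry has this form. Indeed, $(\eta,y)$ can be chosen as Gaussian normal coordinates for $\e^{-2A}$ times the metric transverse to the $x$ directions.

A prime denotes $\partial_\eta$. Define
\begin{equation}
\sigma=\e^{2A}\sqrt{\det g},\qquad \theta=\sigma'/\sigma,\qquad N_y=\frac12\ln\frac{\sigma(\eta_0,y)}{\sigma(\eta,y)}.
\end{equation}
The four-dimensional Einstein frame has conformal time $\eta$ and scale factor $a^2=\int_Y\sigma\,d^6y$ \cite{RT}. Thus $N_y$ is the number of e-folds of contraction at the point $y$.

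It is convenient to make $x_1,x_2$ periodic with unit period. The light fronts $S=T^2\times Y$ then carry the metric $\gamma=\e^{2A}(dx_1^2+dx_2^2)+g$, with volume density $\sigma$. Put $k=\frac12\gamma'$, so that $\tr k=\theta$. Let $\Dir$ be the Dirac operator of $\gamma$, and let
\begin{equation}
D=\e^{A/2}\,\Dir\,\e^{A/2}.
\end{equation}

Choose at $\eta_0$ any smooth spinor $\chi\not\equiv0$ on $S$ that has compact support and is constant along $T^2$. Extend it in time by keeping its components fixed in orthonormal frames obeying $e_a'=-k_{ab}e_b$. Then $|\chi|$ does not depend on $\eta$. All integrals below are over $Y$ with measure $d^6y$. We set
\begin{equation}\label{scale}
a^2=\int\sigma|\chi|^2,\qquad H=\frac{a'}{a^2}.
\end{equation}
Three cases are of interest.
\begin{itemize}
\item[(a)] If $Y$ is compact and the solution is smooth, take $|\chi|=1$. This is possible because the spinor bundle has real rank $32>\dim Y$. Then $a$ is exactly the Einstein-frame scale factor.
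\item[(b)] If there are localized O-planes, branes or other singularities, take $\chi=0$ near them and $|\chi|=1$ outside slightly larger neighbourhoods. Then $a$ is the Einstein-frame scale factor with these neighbourhoods cut out of the Planck mass integral. Nothing is assumed about the physics inside them.
\item[(c)] If $\theta$ does not depend on $y$, every $\chi$ gives the same $a$ up to a constant factor, and $N_y=N$. This is the ``unaveraged'' Einstein-frame condition of \cite{RT}. It holds for the ansatz of \cite{Uzawa} and for all invariant metrics on group manifolds and cosets.
\end{itemize}

\subsection{Ten-dimensional compactifications}

\begin{theorem}\label{ten}
Suppose that, for $\eta_0\le\eta\le\eta_1$, the fields \eqref{metric} are smooth and solve \eqref{einstein} on a neighbourhood of the support of $\chi$. Suppose that $\theta<0$ on this support at $\eta_0$. Then $\theta<0$ there on the whole interval, and
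\begin{equation}\label{main}
\frac{P(\eta)}{P(\eta_0)}\le1+\mu+\nu N_{\rm O}(\eta),
\end{equation}
where
\begin{equation}
\mu=\left.\frac{4\int\sigma|D\chi|^2/|\theta|}{\int\sigma|\theta||\chi|^2}\right|_{\eta_0},\qquad
\nu=\left.\frac{4\int\sigma\e^{2A}\tau|\chi|^2/|\theta|}{\int\sigma|\theta||\chi|^2}\right|_{\eta_0}.
\end{equation}
Here $N_{\rm O}(\eta)$ is the mean of $N_y(\eta)$ with the initial weight $\sigma\e^{2A}\tau|\chi|^2/|\theta|$. If $\nu=0$ the last term of \eqref{main} is absent.
\end{theorem}

\begin{proof}
\emph{Step 1: contraction persists.} The null vector $\ell=\partial_\eta+\partial_3$ is tangent to every O-plane, so $h^\alpha(\ell,\cdot)=g(\ell,\cdot)$. Hence \eqref{einstein} gives $G(\ell,\ell)\ge\frac12\phi'^2$. The Raychaudhuri equation reads
\begin{equation}\label{ray}
\theta'=2A'\theta-|k|^2-G(\ell,\ell).
\end{equation}
So $\e^{-2A}\theta$ is non-increasing and $\theta$ stays negative. By \eqref{scale}, $2P=\int\sigma|\theta||\chi|^2$.

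\emph{Step 2: the spinor integral.} Define
\begin{equation}\label{Q}
Q=\int\sigma\left(|\theta||\chi|^2+\frac{4|D\chi|^2}{|\theta|}\right).
\end{equation}
Then $Q\ge2P$, and $Q(\eta_0)=2P(\eta_0)(1+\mu)$. Appendix \ref{app} shows that
\begin{equation}\label{Qprime}
Q'\le-\int\sigma\,G(\ell,Z),
\end{equation}
where $Z$ is a future-directed causal vector with $g(\ell,Z)=-2\e^{2A}|\chi|^2$. The dilaton and $T_{MN}$ contribute non-negatively to $G(\ell,Z)$. The O-planes contribute $\tau\,g(\ell,Z)$. Therefore
\begin{equation}\label{QO}
Q'\le2\int\sigma\e^{2A}\tau|\chi|^2 .
\end{equation}

\emph{Step 3: the O-planes.} Fix $\alpha$ and a point where $\delta_\alpha\ne0$, and put $q_\alpha=\sigma\e^{2A}\tau_\alpha/|\theta|$. Let $\Pi$ be the projector onto the $p-1$ worldvolume directions in the eight-dimensional tangent space of $S$. Since $\delta_\alpha$ is fixed and decomposable, $(\ln|\delta_\alpha|)'=-\tr[(1-\Pi)k]$. With \eqref{tension} and \eqref{ray} this gives
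\begin{equation}
|\theta|\,(\ln q_\alpha)'=-|k|^2-G(\ell,\ell)-\theta\left(\tr\Pi k+\frac{p-3}{4}\phi'\right).
\end{equation}
Now use $G(\ell,\ell)\ge\frac12\phi'^2$ and the identity
\begin{multline}\label{square}
|k|^2+\frac12\phi'^2+\theta\left(\tr\Pi k+\frac{p-3}{4}\phi'\right)\\
=\left|k+\theta\left(\frac{\Pi}{2}-\frac{p+1}{16}\,\mathbf 1\right)\right|^2+\frac12\left(\phi'+\frac{p-3}{4}\theta\right)^2 .
\end{multline}
To check it, expand the right side with $\tr k=\theta$, $\tr\Pi=p-1$ and $\tr\mathbf 1=8$. The leftover term is $\theta^2/32$ times
\[
-4(p+1)+8(p-1)-2(p^2-1)+(p+1)^2+(p-3)^2=0 .
\]
So $q_\alpha$ is non-increasing at every point of the support of $\chi$.

\emph{Step 4: integration.} Since $N_y'=|\theta|/2$, Eq.~\eqref{QO} becomes
\begin{equation}
Q'\le4\int\sum_\alpha q_\alpha(\eta_0,y)\,N_y'\,|\chi|^2 .
\end{equation}
Integrating in $\eta$ gives $2P\le Q\le2P(\eta_0)(1+\mu+\nu N_{\rm O})$.
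\end{proof}

Combining \eqref{main} with \eqref{P} gives the no-go statement.

\begin{corollary}
Under the hypotheses of Theorem \ref{ten},
\begin{equation}
\frac32\int_0^N(w-1)\,dN\le\ln\left(1+\mu+\nu N_{\rm O}\right).
\end{equation}
Suppose that $\nu=0$, or that $N_{\rm O}\le CN$ for a constant $C$, as holds with $C=1$ in case (c). If these hypotheses hold up to $N\to\infty$, then
\[
\limsup_{N\to\infty}\frac1N\int_0^Nw\,dN\le1 .
\]
In particular there is no such solution with $w\ge w_*>1$ at all late times, whether of scaling type or not.
\end{corollary}

The constants have a simple meaning in case (c), where $\theta=2aH$ and
\begin{equation}\label{uniform}
\frac{P}{P_0}\le1+\frac{M_0^2+|V_{\rm O}|_0\,N}{H_0^2},\qquad M^2=\frac{\int\sigma|D\chi|^2}{a^2\int\sigma|\chi|^2}.
\end{equation}
Here $|V_{\rm O}|=a^{-4}\int\sigma\e^{2A}\tau|\chi|^2$. For $|\chi|=1$ this is the magnitude of the O-plane potential in Planck units. By conformal covariance, $D$ is conjugate to the Dirac operator of $\e^{-2A}\gamma$. For smooth compact $Y$, the smallest value of $M$ is therefore the lowest Kaluza--Klein mass of a massless ten-dimensional Dirac field. The fluxes do not appear in the bound.

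Only Step 3 uses the dimension of $Y$. With $\nu=0$ the theorem thus holds for eleven-dimensional supergravity and for two-derivative heterotic supergravity.

\subsection{Four-dimensional effective theories}

Consider scalars $\varphi^I$ with any positive field-space metric and potential $V$, minimally coupled to gravity with unit reduced Planck mass. We allow in addition a fluid with $|p_{\rm f}|\le\rho$.

\begin{theorem}\label{four}
Suppose there are non-negative functions $m,f,U$ on field space, with $m^2$ and $U$ of class $C^1$, such that
\begin{equation}\label{hyp}
V\ge f^2-3m^2-U,\qquad |\nabla m^2|\le\sqrt2\,mf,\qquad |\nabla U|\le\sqrt6\,U .
\end{equation}
Then every flat FLRW solution with $H_0<0$ obeys, at all later times,
\begin{equation}\label{main4}
\frac{P}{P_0}\le1+\frac{m_0^2+U_0N}{H_0^2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $X=\frac12|\dot\varphi|^2$. The Friedmann equations are
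\[
3H^2=X+V+\rho,\qquad -\dot H=X+\tfrac12(\rho+p_{\rm f}),
\]
so $H$ stays negative. The analogue of \eqref{Q} is $Q_4=a^3(H^2+m^2)/|H|$. By \eqref{hyp} we have $d(m^2)/dt\le2mf\sqrt X$ and $3(H^2+m^2)\ge X+f^2-U+\rho$. Hence
\begin{align}
\frac{\dot Q_4}{a^3}&=-3(H^2+m^2)+\left(1-\frac{m^2}{H^2}\right)\left(X+\frac{\rho+p_{\rm f}}2\right)+\frac1{|H|}\frac{d(m^2)}{dt}\nonumber\\
&\le U-\left(\frac{m\sqrt X}{|H|}-f\right)^2-\frac{\rho-p_{\rm f}}2-\frac{m^2}{H^2}\,\frac{\rho+p_{\rm f}}2\;\le\;U .
\end{align}
For $q=a^3U/|H|$, the last condition in \eqref{hyp} gives
\begin{equation}
\dot q\le q\left(-3|H|+2\sqrt{3X}-\frac X{|H|}\right)=-\frac q{|H|}\left(\sqrt X-\sqrt3\,|H|\right)^2\le0 .
\end{equation}
So $\dot Q_4\le q|H|\le q_0\dot N$. Since $P\le Q_4$, integration gives \eqref{main4}.
\end{proof}

This applies to the full two-field potential of \cite{HKTT,Uzawa}. Its curvature and O-plane terms are exponentials with
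\begin{equation}
|\nabla\ln|V_Y||^2=\frac83,\qquad |\nabla\ln|V_{{\rm O}p}||^2=\frac92+\frac{(6-p)^2}{6}\le6,
\end{equation}
and its flux and D-brane terms are non-negative. Take $U=-\sum_pV_{{\rm O}p}$. If $V_Y<0$, take $m^2=\frac35|V_Y|$ and $f^2=\frac43m^2$. Otherwise take $m=f=0$.

The combination $f^2-3m^2$ is the one familiar from stability theorems \cite{Boucher,Townsend}, and supersymmetry supplies it.

\begin{corollary}\label{susy}
Consider two-derivative $\mathcal N=1$ supergravity with any K\"ahler potential $K$, superpotential $W$ and D-terms, and let $m=m_{3/2}=\e^{K/2}|W|$. Every contracting flat FLRW solution of its scalar sector obeys
\begin{equation}\label{susybound}
P/P_0\le1+m_0^2/H_0^2 .
\end{equation}
If $\epsilon\ge\epsilon_*>3$ throughout, then also
\begin{equation}\label{Hbound}
\frac{|H|}{|H_0|}\le\left(\sqrt{\frac3{\epsilon_*-3}}\;\frac{m_0}{|H_0|}\right)^{1/(1-b)},\qquad b=\sqrt{3/\epsilon_*}.
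\end{equation}
\end{corollary}

\begin{proof}
Take $U=0$ and $f^2=\e^KK^{I\bar J}D_IW\overline{D_JW}$. Then $V\ge f^2-3m^2$, because the D-terms are non-negative. Also $d(m^2)=2\re(\e^K\overline WD_IW\,d\Phi^I)$ and $X=K_{I\bar J}\dot\Phi^I\dot{\bar\Phi}^{\bar J}$, so the Cauchy--Schwarz inequality gives $|\nabla m^2|\le\sqrt2\,mf$. This proves \eqref{susybound}.

The Friedmann equations give $X\le\epsilon H^2$ and $(\epsilon-3)H^2\le3m^2-f^2$. For $\epsilon\ge\epsilon_*$ it follows that $m>0$ and $f\le\sqrt3\,m$. Hence
\[
\frac{d\ln m}{dN}\le\frac{f\sqrt X}{m|H|}\le\sqrt{3\epsilon}\le b\,\epsilon=b\,\frac{d\ln|H|}{dN}.
\]
So $m\le m_0|H/H_0|^b$. Inserting this in $(\epsilon_*-3)H^2\le3m^2$ gives \eqref{Hbound}.
\end{proof}

The corollary covers Calabi--Yau orientifolds with all K\"ahler moduli, complex structure moduli and axions, and with any corrections to $K$ and $W$. In particular it applies to the pre-uplift KKLT potential suggested in \cite{DTV}. For large $\epsilon_*$ the exponent in \eqref{Hbound} approaches one. The initial gravitino mass then sets the largest Hubble rate that the phase can reach.

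\subsection{Optimality}\label{opt}

Take one canonical field with $V=-V_0\e^{\sqrt2c\varphi}$, where $V_0>0$ and $0<c\le\sqrt3$. Let $\varphi$ increase, and put $s=\sqrt\epsilon>\sqrt3$. Then $d\varphi/dN=\sqrt2s$ and $s^2-3=|V|/H^2$. Differentiating the second relation gives $ds/dN=-(s^2-3)(s-c)$. So $s$ decreases to $\sqrt3$, and by \eqref{P}
\begin{equation}\label{exact}
P\,(s-c)=\text{constant}.
\end{equation}
For $c<\sqrt3$ the total growth is therefore
\begin{equation}\label{gain}
\frac{P_\infty}{P_0}=1+\frac{\sqrt3+c}{\sqrt3+s_0}\;\frac{s_0^2-3}{3-c^2}.
\end{equation}

\emph{$\mathcal N=1$ supergravity.} The model $K=-\frac12(\Phi-\bar\Phi)^2$, $W=W_0\e^{c\Phi}$ of \cite{Lehners} has $V=(c^2-3)m^2$ on the real axis, where $\Phi=\varphi/\sqrt2$. The last fraction in \eqref{gain} is then $m_0^2/H_0^2$. Hold it fixed and let $c\to\sqrt3$, so that $s_0\to\sqrt3$. The bound \eqref{susybound} is approached, for every value of $m_0/H_0$.

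\emph{Smeared O-planes.} For an unwarped product with six radii $\e^{\beta_i}$, the inverse metric on field space is $\delta_{ij}-\frac18$. Take $Y=T^6$ with uniformly smeared O3- and anti-O3-planes of zero net charge. Then $V\propto-\e^{-2\sum\beta_i}$ has squared slope $24-18=6$, so $c=\sqrt3$ for motion along the gradient. A constant spinor gives $\mu=0$ and $\nu=s_0^2-3$. By \eqref{exact}, $dP/dN=P_0(s_0-\sqrt3)(s+\sqrt3)$, and so
\begin{equation}
\frac P{P_0}\ge1+\frac{2\sqrt3}{s_0+\sqrt3}\,\nu N .
\end{equation}
Thus linear growth does occur. Letting $s_0\to\sqrt3$ shows that the coefficient of $\nu N_{\rm O}$ in \eqref{main} cannot be lowered.

\emph{Curvature.} Take vacuum solutions with $Y=S^2\times T^4$. The exponent vector of $V$ is $(2,2,1,1,1,1)$, with squared slope $12-8=4$, so $c=\sqrt2$. A Killing spinor of $S^2$ gives $M^2=|V|$ and $\mu=s_0^2-3$. By \eqref{gain}, the coefficient of $\mu$ in \eqref{main} cannot be lowered below $(\sqrt3+\sqrt2)/2\sqrt3\approx0.91$.

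In all three examples $\varepsilon_{\rm f}=1/2c^2\ge1/6$, yet $s_0$ is arbitrary. So $w$ can be arbitrarily large for a short time, and a general no-go theorem has to bound its integral.

\section{Discussions}\label{disc}

We have replaced the fast-roll estimate of \cite{Uzawa} by a bound on solutions of the ten-dimensional equations. The two classical sources of negative potential energy behave differently. Positive internal curvature can raise $a^3|H|$ only by a finite factor, which the Dirac operator of the initial slice controls. Smeared O-planes are exactly marginal for every $p$, by \eqref{square}. Fluxes and branes of positive tension cannot overcome either bound.

The theorems do not forbid a long but finite ekpyrotic phase. They show that it needs a hierarchy in the initial data. If $\nu=0$, suppressing the anisotropy fraction by a factor $\Lambda$ requires $1+\mu\ge\sqrt\Lambda$. In $\mathcal N=1$ supergravity it requires $1+m_0^2/H_0^2\ge\sqrt\Lambda$. Section \ref{opt} shows that some dependence on the initial data is unavoidable.

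Theorem \ref{ten} has three limitations.
\begin{itemize}
\item It holds while the metric keeps the form \eqref{metric} on the support of $\chi$. As in \cite{SW,RT}, this form can break down at focal points of the light fronts even though the spacetime is regular. We have not extended the bound past such points. Theorem \ref{four} has no such restriction, but it assumes a four-dimensional description.
\item For smeared O-planes and non-uniform contraction, the bound involves $N_{\rm O}$ and not $N$. Exponential growth of $P$ would then need the O-plane regions to contract by an exponentially large number of e-folds.
\item Casimir energy and higher-derivative terms can violate the dominant energy condition, so they are not covered where $\chi\ne0$. They are the natural place to look for sustained ekpyrosis.
\end{itemize}

\appendix
\section{Time derivative of the spinor integral}\label{app}

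Here we prove \eqref{Qprime}. The operators $\nabla$ and $\Delta$ and the scalar curvature $R$ refer to $(S,\gamma)$. Indices $a,b$ refer to the frame $e_a$ and are summed. Clifford multiplication is skew-adjoint, with $e_a\cdot e_b+e_b\cdot e_a=-2\delta_{ab}$, and $\Dir=e_a\cdot\nabla_a$.

Let $\bar\ell=\partial_\eta-\partial_3$, so that $g(\ell,\bar\ell)=-2\e^{2A}$. Besides \eqref{ray}, we need two components of the Einstein tensor of \eqref{metric}. They follow from the Codazzi and Gauss equations:
\begin{align}
J_a\equiv G(\ell,e_a)&=\nabla_bk_{ab}-\nabla_a\theta-\nabla_a(A')+\theta\nabla_aA,\label{cod}\\
G(\ell,\bar\ell)&=\theta'+\theta^2+\e^{2A}R-2\e^A\Delta\e^A.\label{gauss}
\end{align}
We also use two standard results. The first is the Lichnerowicz formula
\begin{equation}\label{lich}
\int\sigma R|\psi|^2=4\int\sigma\left(|\Dir\psi|^2-|\nabla\psi|^2\right)
\end{equation}
for compactly supported $\psi$. The second is the variation of the Dirac operator \cite{BG,BGM}. If $\gamma'=2k$ and spinors are identified through the frames $e_a'=-k_{ab}e_b$, then
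\begin{equation}\label{var}
\Dir'\psi=-k_{ab}\,e_a\cdot\nabla_b\psi+\frac12\left(\nabla\theta-\operatorname{div}k\right)\cdot\psi .
\end{equation}

Introduce
\begin{equation}
v=\nabla\e^A,\qquad \Psi_b=\e^A\nabla_b\chi+\frac12v_b\chi,\qquad \xi=-\frac{2D\chi}{\theta}.
\end{equation}
Since $D=\e^A(\Dir+\frac12\nabla A\cdot)$, we have $e_b\cdot\Psi_b=D\chi$. Moreover $(\nabla A\cdot)'=(\nabla(A')-k\nabla A)\cdot$. Eqs.~\eqref{var} and \eqref{cod} therefore give
\begin{equation}\label{Dprime}
D'\chi=A'D\chi-k_{ab}\,e_a\cdot\Psi_b+\frac12\left(\theta v-\e^AJ\right)\cdot\chi .
\end{equation}

For $\theta<0$ the integral \eqref{Q} can be written as
\begin{equation}
Q=\int\sigma\left(-\theta|\chi|^2+\theta|\xi|^2+4\re\langle\xi,D\chi\rangle\right).
\end{equation}
This expression is stationary in $\xi$, so $\xi'$ drops out of $Q'$. Using $\sigma'=\theta\sigma$, $\chi'=0$, $D\chi=-\frac12\theta\xi$ and \eqref{Dprime}, we find
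\begin{multline}\label{step}
Q'=\int\sigma\Big[-(\theta'+\theta^2)|\chi|^2+(\theta'-2A'\theta-\theta^2)|\xi|^2\\
-4\re\langle\xi,k_{ab}e_a\cdot\Psi_b\rangle+2\re\langle\xi,(\theta v-\e^AJ)\cdot\chi\rangle\Big].
\end{multline}
By \eqref{gauss} and \eqref{ray}, the coefficients of $|\chi|^2$ and $|\xi|^2$ are respectively
\begin{equation}\label{coeff}
\e^{2A}R-2\e^A\Delta\e^A-G(\ell,\bar\ell),\qquad -|k|^2-\theta^2-G(\ell,\ell).
\end{equation}

Now apply \eqref{lich} to $\psi=\e^A\chi$. For this spinor $\nabla_b\psi=\Psi_b+\frac12v_b\chi$ and $\Dir\psi=D\chi+\frac12v\cdot\chi$, so
\[
\int\sigma\e^{2A}R|\chi|^2=4\int\sigma\left(|D\chi|^2+\re\langle D\chi,v\cdot\chi\rangle-|\Psi|^2-v_b\re\langle\Psi_b,\chi\rangle\right).
\]
Since $\nabla_b(\e^A|\chi|^2)=2\re\langle\Psi_b,\chi\rangle$, an integration by parts gives
\[
-2\int\sigma\,\e^A(\Delta\e^A)|\chi|^2=4\int\sigma\,v_b\re\langle\Psi_b,\chi\rangle .
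\]
There is no boundary term because $\chi$ has compact support. Adding these two equations and using $D\chi=-\frac12\theta\xi$ gives
\begin{equation}\label{curv}
\int\sigma\left(\e^{2A}R-2\e^A\Delta\e^A\right)|\chi|^2=\int\sigma\left(\theta^2|\xi|^2-2\theta\re\langle\xi,v\cdot\chi\rangle-4|\Psi|^2\right).
\end{equation}

Insert \eqref{coeff} and \eqref{curv} into \eqref{step}. The terms in $\theta^2|\xi|^2$ and in $\theta v$ cancel. The terms in $\Psi$ and $k$ form a square, and we obtain the exact identity
\begin{equation}
Q'=-\int\sigma\Big[\sum_b\big|2\Psi_b-k_{ab}\,e_a\cdot\xi\big|^2+G(\ell,Z)\Big],
\end{equation}
where
\begin{equation}
Z=|\chi|^2\bar\ell+|\xi|^2\ell+2\e^A\re\langle\xi,e_a\cdot\chi\rangle\,e_a .
\end{equation}
The spinors $e_a\cdot\chi$ all have norm $|\chi|$ and are mutually orthogonal for $\re\langle\,,\rangle$. Bessel's inequality gives
\[
g(Z,Z)=-4\e^{2A}\Big(|\chi|^2|\xi|^2-\sum_a\big(\re\langle\xi,e_a\cdot\chi\rangle\big)^2\Big)\le0 .
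\]
The $\partial_\eta$ component of $Z$ is $|\chi|^2+|\xi|^2\ge0$, and $g(\ell,Z)=-2\e^{2A}|\chi|^2$. This proves \eqref{Qprime}.

\end{document}
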